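\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\rat}{{\sf Rat}}
\newcommand{\cd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{{\cal R}}
\newcommand{\BB}{{\cal B}}
\newcommand{\CC}{{\cal C}}
\newcommand{\HH}{{\cal H}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Ricci magnetic geodesic completeness of lump moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The space $\rat_n$ of degree $n$ rational maps is geodesically incomplete in its $L^2$ metric, because $\CP^1$ lumps can shrink to points in finite time. Alqahtani and Speight showed that Ricci magnetic geodesic (RMG) flow on $\rat_1$ is nevertheless complete, and conjectured the same for every $n$. This paper proves the conjecture. The result holds for arbitrary metrics of positive curvature on the domain and target spheres, and it is quantitative: along any RMG curve, the supremum of the energy density grows at most polynomially in time. It is also shown that the property behind the case $n=1$, compactness of the level sets of energy and angular momentum, fails for every $n\geq2$.
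\end{abstract}

\section{Introduction}

On a k\"ahler manifold $(M,\gamma,J)$ with Ricci form $\rho$, the {\em Ricci magnetic geodesic} (RMG) equation with charge $\lambda$ is
\begin{equation}\label{rmg}
\nabla_{d/dt}\dot\alpha=\lambda\,\sharp\iota_{\dot\alpha}\rho .
\end{equation}
We always take $\lambda\neq0$. Solutions have constant speed, and rescaling time rescales $\lambda$. One calls $M$ {\em RMG complete} if every solution extends to all $t\in\R$.

Collie and Tong \cite{colton} introduced this flow to describe slowly moving Chern--Simons vortices. Geodesic completeness implies RMG completeness, and Krusch and Speight \cite{kruspe} conjectured the converse. Alqahtani and Speight \cite{alqspe} (see also \cite{alq}) found a counterexample among the spaces $\rat_n$ of degree $n$ holomorphic maps $S^2\to S^2$, whose $L^2$ metrics are k\"ahler \cite{spe} and geodesically incomplete \cite{sadspe}. They proved that $\rat_1$ is RMG complete, by showing from the explicit metric that the level sets of the conserved energy and angular momenta are compact. They also excluded collapse within the family $cz^2$ in $\rat_2$, and conjectured that $\rat_n$ is RMG complete for all $n\geq 2$. We know of no previous proof for any $n\geq2$.

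We prove this conjecture. In fact, give the domain and target any smooth conformal metrics of positive Gauss curvature. Theorem \ref{main} provides an exponent $N$, depending only on $n$ and these metrics, such that every unit speed RMG curve $f_t$ in $\rat_n$ satisfies
\begin{equation}\label{bound}
\|df_t\|_\infty\leq\left(2+\|df_0\|_\infty+|t|+|\lambda|^{-1}\right)^N .
\end{equation}
Completeness follows at once. No symmetry is assumed of the metrics or of the curve.

Confinement by a magnetic field which diverges at a boundary has been studied in euclidean domains, by Colin de Verdi\`ere and Truc \cite{coltru} for quantum particles, and by Martins \cite{mar} and Nguyen Duc, Raymond and V\~u Ng\d{o}c \cite{nrv} for classical ones. The classical results concern smooth boundaries. The difficulty in $\rat_n$ is that lumps can collide while shrinking, or shrink inside other shrinking lumps, so that many length scales are present and the field has a different strength at each.

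Our argument has three steps. First, a lower bound for the Ricci form shows that the logarithms of the separations between zeros and poles of $f_t$ are H\"older continuous in $t$ with exponent $\frac12$, with a constant only logarithmic in the smallest scale. Second, this makes it possible to attach an almost conserved quantity to every wide gap between scales. Third, in the limit of collapse these quantities determine the orders of magnitude of all the scales, up to finitely many possibilities, so the scales cannot drift. The curvature identity behind the first step is Berndtsson's \cite{ber1,ber2}. The almost conserved quantities are local versions of the angular momentum used in \cite{alqspe}, in the spirit of adiabatic invariants.

Section \ref{sec:rmg} contains two general preliminaries. Section \ref{sec:metric} estimates the metric and its Ricci form, section \ref{sec:lump} treats the dynamics, and section \ref{sec:conc} lists some open questions. One limit computation is deferred to an appendix.

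\section{RMG flow}\label{sec:rmg}

In holomorphic coordinates $y_j$, identify a tangent vector with its complex components. Write $\gamma(v,v)=G(v,v)$, where $G(v,w)=\sum G_{jk}v_j\bar w_k$, and put
\[
\cd_w=\sum w_j\frac{\cd}{\cd y_j},\quad
\bar\cd_w=\sum\bar w_j\frac{\cd}{\cd\bar y_j},\quad
F=\log\det G,\quad
\Ric(v,w)=-\sum\frac{\cd^2F}{\cd y_j\cd\bar y_k}v_j\bar w_k .
\]
Since $\rho=-i\cd\bar\cd F$, equation (\ref{rmg}) reads $G(\nabla_{d/dt}\dot y,w)=2i\lambda\Ric(\dot y,w)$. Define $p(w)=(2\lambda)^{-1}G(\dot y,w)$. By the k\"ahler identity $\cd G_{jk}/\cd\bar y_l=\cd G_{jl}/\cd\bar y_k$, every vector $w(t)$ along an RMG curve satisfies
\begin{equation}\label{mom}
\frac{d}{dt}p(w)=p(\dot w)+\frac1{2\lambda}(\bar\cd_wG)(\dot y,\dot y)+i\Ric(\dot y,w).
\end{equation}

We will integrate (\ref{mom}) along rapidly oscillating curves, using the borderline case of Young's estimate \cite{you}. Given $\Lambda\geq2$ and a function $a$ on an interval, set
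\[
\omega(\tau)=\min(\tau^{1/2},e^\Lambda\tau),\qquad
[a]=\sup_{t\neq t'}\frac{|a(t)-a(t')|}{\omega(|t-t'|)} .
\]

\begin{lemma}\label{young}
If $a,b$ are $C^1$ on $[t,t+\tau]$ and $\tau\leq1$, then
\[
\int_t^{t+\tau}a\,db=a(t)\bigl(b(t+\tau)-b(t)\bigr)+O(\Lambda[a][b]\tau).
\]
\end{lemma}

\begin{proof}
The left endpoint Riemann sums over $2^k$ and $2^{k+1}$ equal subintervals differ by at most
$2^k\omega(2^{-k-1}\tau)^2[a][b]\leq\tau\min(1,2^{-k}e^{2\Lambda})[a][b]$. Sum over $k\geq0$.
\end{proof}

\section{The $L^2$ metric on $\rat_n$}\label{sec:metric}

Fix $n\geq1$ and smooth metrics $g_1(z)|dz|^2$, $g_2(w)|dw|^2$ on the domain and target spheres, with curvatures $\kappa_1,\kappa_2>0$. The $L^2$ metric is
\[
\gamma(\dot f,\dot f)=\int_\C|\dot f|^2g_2(f)\,g_1\,dA,
\]
where $dA$ is Lebesgue measure. It is k\"ahler, being an integral of pullbacks of a k\"ahler metric by the holomorphic evaluation maps.

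Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $n$, $g_1$ and $g_2$. We often rotate the two spheres. This moves $g_1,g_2$ within $C^\infty$ compact families, so the constants can be chosen uniformly. The quantities $|df|$ and $\dist$ are always measured in the unit round metrics.

\subsection{Regular charts}

For $y=(y_0,\ldots,y_{2n})\in\C^{2n+1}$ with $y_1,\ldots,y_{2n}$ distinct, let
\[
f_y(z)=e^{y_0}\prod_{j=1}^{2n}(z-y_j)^{\sigma_j},\qquad
S=\frac{f_y'}{f_y}=\sum_{j=1}^{2n}\frac{\sigma_j}{z-y_j},
\]
where $\sigma_j=1$ for $j\leq n$ and $\sigma_j=-1$ for $j>n$. The $y_j$ are local holomorphic coordinates on $\rat_n$. A vector $v$ corresponds to the variation $f_yV$, where $V=\sum v_je_j$, $e_0=1$ and $e_j=-\sigma_j/(z-y_j)$. Thus
\begin{equation}\label{G}
G_{jk}=\int e_j\bar e_k\,\mu\,dA,\qquad \mu=W(f_y)\,g_1,\qquad W(w)=|w|^2g_2(w).
\end{equation}
Note that $W(w)\asymp\min(|w|^2,|w|^{-2})$, and that every derivative of $\zeta\mapsto\log W(e^\zeta)$ is bounded.

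We call the numbers $|y_j-y_k|$, $1\leq j<k\leq2n$, the {\em separations} of $y$. Let $d_j$ be the least separation involving $y_j$, and put
\[
\ell=1+|\log\min_jd_j|,\qquad
|v|_y^2=|v|^2+\sum_{1\leq j<k}\frac{|v_j-v_k|^2}{|y_j-y_k|^2},
\]
where $|v|$ is the euclidean norm. Say that $y$ is {\em $K$-regular} if $|y_j|\leq K$ for $0\leq j\leq 2n$ and, for all $z$,
\[
K^{-1}\leq|f_y(z)|\prod_{j=1}^{2n}\min\left(1,\frac{|z-y_j|}{d_j}\right)^{-\sigma_j}\leq K .
\]

\begin{lemma}\label{chart}
There exists $K_0=K_0(n)$ such that every $f\in\rat_n$, after rotations of domain and target, equals $f_y$ for some $K_0$-regular $y$.
\end{lemma}

\begin{proof}
Fix $2n+1$ distinct points of the domain. Their images and the critical values of $f$ number at most $4n-1$. By comparing areas, we can rotate the target so that all of them lie in $2a\leq|w|\leq1/(2a)$, where $0<a<\frac12$ depends only on $n$. The $2n$ zeros and poles are then simple, and one of the fixed points is at distance $\gtrsim1$ from all of them. Rotate it to $\infty$. Then $f=f_y$ with all $|y_j|\lesssim1$.

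Let $\phi_j:\{|w|<2a\}\to\C$ be the univalent inverse branch of $f^{\sigma_j}$ with $\phi_j(0)=y_j$. The images of these branches cover $\{|f|<2a\}\cup\{|1/f|<2a\}$. Koebe's quarter theorem gives $d_j\geq a|\phi_j'(0)|/2$, and his growth theorem then gives
\[
|\phi_j(w)-y_j|\leq4|\phi_j'(0)||w|\leq8d_j|w|/a\qquad(|w|\leq a).
\]
Hence $a/16\leq|f|\leq16/a$ outside the disjoint discs $|z-y_j|<d_j/2$. Inside them, apply the maximum principle to $d_jf^{\sigma_j}/(z-y_j)$ and its reciprocal.
\end{proof}

We call such a $y$ a {\em chart for $f$}. From now on $K=2K_0$, and {\em regular} means $K$-regular. For regular $y$,
\begin{gather}
W(f_y)\asymp\prod_j\min\left(1,|z-y_j|/d_j\right)^2,\label{weight}\\
|v|^2\lesssim G(v,v)\lesssim\ell|v|^2,\label{comp}\\
|df_y|(y_j)\asymp1/d_j,\qquad\|df_y\|_\infty\asymp1/\min_jd_j.\label{grad}
\end{gather}
Indeed, (\ref{weight}) holds because at most one of the minima is less than $\frac12$. Integrating $|e_j|^2\mu$ gives the upper bound in (\ref{comp}). For the lower bound, $-\sigma_jv_j$ is the mean of $(z-y_j)V$ on each circle about $y_j$ of radius between $d_j/4$ and $d_j/2$, while $v_0$ is the mean of $V$ on each circle about $0$ of radius between $2K$ and $3K$. On all these circles $\mu\gtrsim1$. The first part of (\ref{grad}) is immediate from regularity. For the second, $|df_y|\lesssim W(f_y)^{1/2}|S|$ on $|z|\leq2K$, while $|df_y|\lesssim1$ on $|z|\geq2K$ because $\sum\sigma_j=0$.

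\begin{lemma}\label{ball}
There is a constant $c>0$ such that, for every $K_0$-regular $y^*$, the following hold on $\BB(y^*)=\{y:|y-y^*|_{y^*}\leq c\}$. Each $y$ is regular, and its separations are within a factor $2$ of those of $y^*$. In linear coordinates orthonormal for $|\cdot|_{y^*}$, all derivatives of any fixed order of the functions (\ref{G}) are $O(\ell)$.
\end{lemma}

\begin{proof}
If $|v|_{y^*}=1$, the function $y_j^*\mapsto v_j$ is bounded by $1$ and is $1$-Lipschitz. It therefore extends to a function on $\C$ supported in $|z|\leq K$ with Lipschitz constant $O(1)$. Do this for an orthonormal basis and extend linearly in $v$. We obtain functions $X_v$ with $X_v(y_j^*)=v_j$ and Lipschitz constant $O(|v|_{y^*})$. For $|v|_{y^*}\leq c$ small, $\Phi_v(z)=z+X_v(z)$ is bi-Lipschitz, and
\begin{equation}\label{subst}
\Phi_v(z)-y_j^*-v_j=(z-y_j^*)(1+a_j),\qquad a_j=\frac{X_v(z)-v_j}{z-y_j^*}.
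\end{equation}
Here $a_j$ is linear in $v$ and is $O(|v|_{y^*})$ uniformly in $z$. So
\[
f_{y^*+v}\circ\Phi_v=f_{y^*}\,e^{v_0}\prod(1+a_j)^{\sigma_j},
\]
and the first assertion follows for small $c$. Now substitute $z\mapsto\Phi_v(z)$ in $G_{jk}(y^*+v)$. The integrand becomes that of $G_{jk}(y^*)$ multiplied by a smooth function of $v$, each of whose derivatives is bounded uniformly in $z$. Since $\int|e_je_k|\mu\,dA\lesssim\ell$, we are done.
\end{proof}

By (\ref{comp}), derivatives of any fixed order of $G^{-1}$ and $F$ in these coordinates are then bounded by a constant times a power of $\ell$.

\subsection{Gaps and clusters}

An interval $(r,R)\subset(0,1)$ is a {\em gap} for a regular $y$ if it contains no separation of $y$. We write
\[
\eps=\sqrt{rR},\qquad\eta=\sqrt{r/R}=r/\eps=\eps/R,
\]
and always assume that $\eta$ is less than a suitably small constant. Then $|y_j-y_k|\leq r$ is an equivalence relation on $\{1,\ldots,2n\}$. Its classes with at least two elements are the {\em clusters}. For a cluster $C$, let $b_C=y_{\min C}$ and
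\[
\res_Cv=-\sum_{j\in C}\sigma_jv_j,\qquad
\mu_C=g_1(b_C)\,W\Bigl(e^{y_0}\prod_{j\notin C}(b_C-y_j)^{\sigma_j}\Bigr).
\]

\begin{lemma}\label{gap}
Every cluster is neutral, meaning $\sum_{j\in C}\sigma_j=0$, and has $\mu_C\asymp1$. If $2r\leq|z-b_C|\leq R/2$ and $\theta=r/|z-b_C|+|z-b_C|/R$, then
\begin{equation}\label{neck}
\mu(z)=\mu_C(1+O(\theta)),\qquad(z-b_C)V(z)=\res_Cv+O(\theta|v|).
\end{equation}
If $|z-b_C|\geq2r$ for all clusters $C$, then
\begin{equation}\label{decay}
|df_y|(z)\lesssim\frac1R+\sum_C\frac{r}{|z-b_C|^2}.
\end{equation}
\end{lemma}

\begin{proof}
On the annulus $2r\leq|z-b_C|\leq R/2$ we have $|z-y_j|\geq d_j/2$ for all $j$, so $|f_y|\asymp1$. The mean of $\log|f_y|$ on the circle of radius $s$ about $b_C$ is $(\sum_{j\in C}\sigma_j)\log s$ plus a constant. As $R/r$ is large, $C$ is neutral. Expanding each factor of $f_y$ and each term of $V$ now gives (\ref{neck}) and $\mu_C\asymp1$.

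For (\ref{decay}), argue as for (\ref{grad}). By neutrality a cluster contributes $O(r/|z-b_C|^2)$ to $S$. An index $j$ in no cluster contributes $O(1/d_j)=O(1/R)$ to $W(f_y)^{1/2}|S|$.
\end{proof}

It follows that the scales present in $f$ do not depend on the chart.

\begin{lemma}\label{indep}
If regular points $y,y'$ represent the same map $f$ up to rotations, then each separation of $y'$ is within a bounded factor of $1$ or of a separation of $y$.
\end{lemma}

\begin{proof}
Let $z,z'$ be the points of the domain with coordinates $y_j',y_k'$ in the second representation, and $D=\dist(z,z')\asymp|y_j'-y_k'|$. By (\ref{grad}), $|df|\gtrsim1/D$ at both. Suppose that $(D/A,AD)$ is a gap for $y$, with $A$ large. By (\ref{decay}), $z$ and $z'$ lie within $O(D/\sqrt A)$ of points $b_C$ and $b_{C'}$. If $C=C'$ then $D\lesssim D/\sqrt A$, and otherwise $D\gtrsim AD$. Both are impossible for $A$ larger than some constant.
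\end{proof}

We now define the quantity which will be almost conserved. The {\em Bergman measure} of $f$ is $\sum_a|\dot f_a|^2g_2(f)g_1\,dA$, where $\{\dot f_a\}$ is any unitary basis of $T_f\rat_n$. Let $I(f,\eps)$ be the Bergman measure of the set
\[
\{z:\eps<\dist(z,Z)<e\,\eps\},\qquad Z=\{z:|df|(z)\geq1/\eps\}.
\]
This definition involves no chart.

Given a gap, define a projection $\Pi$ of $\C^{2n+1}$ by $(\Pi v)_j=v_j-v_{\min C}$ if $j$ lies in a cluster $C$, and $(\Pi v)_j=0$ otherwise. The holomorphic vector field $u=\Pi y$ dilates all clusters at the same rate.

\begin{lemma}\label{dilate}
Let $L$ be the hermitian form $L(v,v)=\sum_C\mu_C|\res_Cv|^2$. Then
\begin{align}
I(f_y,\eps)&=2\pi\tr(G^{-1}L)+O(\eta^{1/2}),\label{Iform}\\
\cd_uG&=-\pi L+O(\eta\ell).\label{uG}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{grad}), $Z$ contains each $b_C$. By (\ref{decay}), it lies within $O(\eps\eta^{1/2})$ of these points. So the set defining $I$ lies between two unions of annuli centred at the $b_C$, whose radii are $\asymp\eps$ and have ratio $e+O(\eta^{1/2})$. A unitary basis $\{v^a\}$ has $|v^a|\lesssim1$ by (\ref{comp}). By (\ref{neck}), the Bergman density on these annuli is therefore
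\[
|z-b_C|^{-2}\Bigl(\mu_C\sum_a|\res_Cv^a|^2+O(\eta)\Bigr).
\]
Integration gives (\ref{Iform}).

Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $\chi_C=\chi(|z-b_C|/\eps)$ and $X=\sum_C(z-b_C)\chi_C$, so that $X(y_j)=u_j$. Substitute $z\mapsto z+\zeta X(z)$ in $G_{jk}(y+\zeta u)$, as in (\ref{subst}), and apply $\cd/\cd\zeta$ at $\zeta=0$. With $a_0=0$ and $a_j=(X-u_j)/(z-y_j)$, this gives
\[
\cd_uG_{jk}=\int\Bigl(\cd_zX-a_j+(w\cd_w\log W)(f_y)\sum_i\sigma_ia_i+X\cd_z\log g_1\Bigr)e_j\bar e_k\,\mu\,dA.
\]
If $j\in C$, then $a_j=1$ on $|z-b_C|\leq\eps$, and $a_j=\chi_C+O(\eta)$ everywhere. If $j$ is in no cluster, then $a_j=O(\eta)$. So $\sum\sigma_ia_i=O(\eta)$ by neutrality. Also $X=O(\eps)=O(\eta)$. The bracket thus equals
\[
\sum_C(z-b_C)\cd_z\chi_C+\sum_{C\not\ni j}\chi_C+O(\eta).
\]
The second sum contributes $O(\eta\ell^{1/2})$ by Cauchy--Schwarz, since $|e_j|\lesssim1/R$ on its support, which has area $O(\eps^2)$. The first contributes $-\pi L_{jk}+O(\eta)$, by (\ref{neck}) and $\int(z-b_C)\cd_z\chi_C\,|z-b_C|^{-2}dA=-\pi$.
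\end{proof}

\subsection{A lower bound for the Ricci form}

\begin{prop}\label{ricci}
At every regular $y$, $\Ric\geq0$ and
\[
|v|_y^2\lesssim\ell^2\bigl(\Ric(v,v)+|v|^2\bigr).
\]
\end{prop}

\begin{proof}
We first carry out Berndtsson's computation \cite{ber1,ber2} in the form we need. Write $f=f_{y+\zeta v}=q_1/q_2$, with $q_1,q_2$ coprime polynomials of degree $n$ depending holomorphically on $\zeta$. Tangent vectors are the variations $s/q_2^2$, where $s$ is a polynomial of degree at most $2n$. This trivializes the tangent bundle holomorphically, and the squared norm of $s$ is $\int|s|^2e^{-\varphi}dA$, where $e^{-\varphi}=|q_2|^{-4}g_2(f)g_1$. The weight $\varphi$ defines a smooth metric on ${\cal O}(2n+2)$, and the forms $s\,dz$ are precisely the holomorphic one-forms with values in this bundle.

Differentiating the Gram determinant at $\zeta=0$ shows that $\Ric(v,v)$ is the trace of the hermitian form
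\[
Q(s)=\int\varphi_{\zeta\bar\zeta}|s|^2e^{-\varphi}dA-\|(\varphi_\zeta s)^\perp\|^2,
\]
where $\perp$ denotes the part orthogonal to the holomorphic forms. By Hodge theory, $(\varphi_\zeta s)^\perp=-D\xi$ for a smooth section $\xi$ of ${\cal O}(2n+2)$, where $D=\cd_z-\varphi_z$. Integration by parts on the sphere gives both
\[
\|D\xi\|^2=\int\varphi_{\zeta\bar z}\,s\bar\xi\,e^{-\varphi}dA
\quad\mbox{and}\quad
\|D\xi\|^2=\int\bigl(|\cd_{\bar z}\xi|^2+\varphi_{z\bar z}|\xi|^2\bigr)e^{-\varphi}dA.
\]
Write $-\|D\xi\|^2$ as the second expression minus twice the first. Then $Q(s)$ is the weighted integral of $|\cd_{\bar z}\xi|^2$ plus the Levi form of $\varphi$ on the vector $s\cd_\zeta-\xi\cd_z$. That Levi form equals
\[
\tfrac12\kappa_2g_2(f)|s\cd_\zeta f-\xi\cd_zf|^2+\tfrac12\kappa_1g_1|\xi|^2.
\]
In terms of $U=s/(q_1q_2)$ and $\psi=\xi/(q_1q_2)$, which are smooth away from the $y_j$,
\begin{equation}\label{Q}
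Q=\int\Bigl(\tfrac12\kappa_2W(f)|VU-S\psi|^2+\tfrac12\kappa_1g_1|\psi|^2+|\cd_{\bar z}\psi|^2\Bigr)\mu\,dA.
\end{equation}
In particular $Q\geq0$, so $\Ric(v,v)\geq 0$ and $Q(s)\leq\Ric(v,v)\|s\|^2$.

Now fix $k\geq1$ and take $U=1/(z-y_k)$, so that $Q\lesssim\ell\,\Ric(v,v)$. Put
\[
\tilde\psi=\psi+v_kU,\qquad a=(V+v_kS)U/S,
\]
so that $VU-S\psi=S(a-\tilde\psi)$. On the disc $D_j$ of radius $d_j/(4n)$ about $y_j$ we have $|S|\geq1/(2|z-y_j|)$. Since
\[
V+v_kS=v_0+\sum_{j\neq k}\sigma_j\frac{v_k-v_j}{z-y_j},
\]
the function $a$ is holomorphic on every $D_j$, and
\begin{equation}\label{aval}
a(y_j)=\frac{v_k-v_j}{y_j-y_k}\qquad(j\neq k).
\end{equation}

Choose cutoffs $\chi_j$ supported in $D_j$, equal to $1$ on the concentric disc $\frac12D_j$, with gradient $O(1/d_j)$. Let $\chi_0$ be a fixed cutoff supported in $|z|\leq3K$ and equal to $1$ on $|z|\leq2K$. The function
\[
\hat\psi=\chi_0\tilde\psi+\sum_{j\geq1}\chi_j(a-\tilde\psi)
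\]
is smooth and compactly supported, and equals $a$ on each $\frac12D_j$. Outside these half discs and inside $|z|\leq3K$, both $W(f)$ and $\mu$ are $\gtrsim1$, and
\[
\cd_{\bar z}\hat\psi=\sum_{j\geq1}(a-\tilde\psi)\cd_{\bar z}\chi_j+\tilde\psi\,\cd_{\bar z}\chi_0+\Bigl(\chi_0-\sum_{j\geq1}\chi_j\Bigr)\cd_{\bar z}\psi .
\]
Comparing these three terms with the three terms of (\ref{Q}) gives $\int|\cd_{\bar z}\hat\psi|^2dA\lesssim Q+|v_k|^2$. As $\cd_{\bar z}\hat\psi$ vanishes on $\frac12D_j$, the Cauchy--Pompeiu formula yields
\[
|a(y_j)|^2=\left|\frac1\pi\int\frac{\cd_{\bar z}\hat\psi}{z-y_j}\,dA\right|^2\lesssim\ell\,(Q+|v_k|^2).
\]
Insert (\ref{aval}) and sum over $j\neq k$.
\end{proof}

\section{RMG motion of $n$ lumps}\label{sec:lump}

\subsection{Short time estimates}

Let $f_t$ be a unit speed RMG curve with $\|df_{t_0}\|_\infty\leq e^\Lambda$, where $\Lambda\geq2$. The letter $P$ denotes a power of $\Lambda+|\lambda|^{-1}$, whose exponent depends only on $n,g_1,g_2$ and may increase from line to line.

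Let $y^*$ be a chart for $f_{t_0}$, and $y(t)$ the curve in these coordinates. On $\BB(y^*)$ we have $\ell\lesssim\Lambda$ and $|\cdot|_y\asymp|\cdot|_{y^*}$. Choose a basis $\{w_k\}$ which is orthonormal for $|\cdot|_{y^*}$ and orthogonal for $|\cdot|$. Write $y=y^*+\sum x_kw_k$ and $s_k=|w_k|$. By (\ref{comp}) and (\ref{grad}), while the curve is in $\BB(y^*)$,
\begin{equation}\label{speeds}
e^{-\Lambda}\lesssim s_k\leq1,\qquad|\dot y|\lesssim1,\qquad|\dot x_k|\lesssim1/s_k,\qquad|p(w_k)|\leq Ps_k.
\end{equation}
Thus $x$ may move at a speed exponential in $\Lambda$. The next result shows that its displacement is much smaller than this suggests.

\begin{prop}\label{holder}
There is a time $\tau_0=1/P$ such that, on the part of $[t_0,t_0+\tau_0]$ where it is defined, the curve stays in $\BB(y^*)$ and satisfies $[x]\leq P$ and $[p(w_k)]\leq P$.
\end{prop}

\begin{proof}
Consider an interval $[t_0,t_1]$ of length at most $\tau_0$ on which the curve is in $\BB(y^*)$, and let $H=[x]$ there. By Lemma \ref{ball}, the functions $\Ric_{jk}=\Ric(w_j,w_k)$, their first derivatives in $x$, and the entries of $\bar\cd_{w_k}G$ are bounded by $P$. Integrate (\ref{mom}), with $w=w_k$, over a subinterval $[t,t+\tau]$. Denoting increments by $\Delta$, we find from Lemma \ref{young} that
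\begin{equation}\label{incr}
\Delta p(w_k)=i\sum_j\Ric_{jk}(y(t))\,\Delta x_j+O\bigl(P(1+H^2)\tau\bigr).
\end{equation}

Call $k$ {\em fast} if $s_k\leq\tau^{1/2}$. The other indices have $|\Delta x_k|\lesssim\tau^{1/2}$, by (\ref{speeds}). For fast $k$, (\ref{speeds}) and (\ref{incr}) therefore give
\[
\Bigl|\sum_{j\ {\rm fast}}\Ric_{jk}(y(t))\,\Delta x_j\Bigr|\leq P(\tau^{1/2}+H^2\tau).
\]
On the span of the fast $w_k$ we have $|v|^2\leq\tau_0|v|_{y^*}^2$. Once $\Lambda^2\tau_0$ is small enough, Proposition \ref{ricci} shows that the fast block of $(\Ric_{jk})$ has inverse $O(\Lambda^2)$. So $|\Delta x|\leq P(\tau^{1/2}+H^2\tau)$. Also $|\Delta x|\lesssim e^\Lambda\tau$, by (\ref{speeds}). Hence
\[
H\leq P_1\bigl(1+H^2\tau_0^{1/2}\bigr)
\]
for some fixed $P_1$ of the form $P$, independent of $\tau_0$.

Now $H$ is continuous in $t_1$, and tends to $e^{-\Lambda}|\dot x(t_0)|\lesssim1$ as $t_1\to t_0$. We may assume that this limit is at most $P_1$. Decrease $\tau_0$ so that $4P_1^2\tau_0^{1/2}<1$ and $2P_1\tau_0^{1/2}<c$. Then $H$ can never reach $2P_1$, and so the curve cannot reach the boundary of $\BB(y^*)$. The bound on $[p(w_k)]$ follows from (\ref{incr}).
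\end{proof}

\begin{prop}\label{conserve}
If $(r,R)$ is a gap for $y^*$, then on the same time interval
\[
|I(f_t,\eps)-I(f_{t_0},\eps)|\leq P\eta^{1/2}.
\]
\end{prop}

\begin{proof}
Every $y\in\BB(y^*)$ has the gap $(2r,R/2)$, with the same clusters and the same $\eps$. Let $u=\Pi y$ and write $\bar\cd_uF=A_1+iA_2$, with $A_1,A_2$ real. The adjoint of (\ref{uG}) is $\bar\cd_uG=-\pi L+O(\eta\Lambda)$. Together with (\ref{Iform}), this gives
\begin{equation}\label{A}
A_1=-\tfrac12I(f_y,\eps)+O(\eta^{1/2}\Lambda),\qquad A_2=O(\eta\Lambda)
\end{equation}
on $\BB(y^*)$. Since $u$ is holomorphic, $\Ric(\dot y,u)=-\cd_{\dot y}(A_1+iA_2)$. The imaginary part of (\ref{mom}), with $w=u$, is therefore
\begin{equation}\label{noether}
\frac{d}{dt}\Bigl(\im p(u)+\tfrac12A_1\Bigr)=\frac1{2\lambda}\im(\bar\cd_uG)(\dot y,\dot y)+\im\cd_{\dot y}A_2+\im p(\dot u).
\end{equation}
Here $|p(u)|\leq Pr\leq P\eta^2$. By (\ref{A}), it suffices to bound the time integral of each term on the right by $P\eta^{1/2}$. The first term is pointwise at most $P\eta$ in modulus, because $L$ is hermitian.

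For the second, the definition of a gap implies $|\Pi v|_{y^*}\lesssim|v|_{y^*}$, and clearly $|y^*|_{y^*}\lesssim1$. So, in the coordinates $x$, the vector field $u$ is affine with bounded coefficients. Lemma \ref{ball} then gives $\|A_2\|_{C^4}\leq P$ on the ball $|x|\leq c$. By interpolation,
\[
\|A_2\|_{C^2}\lesssim\|A_2\|_{C^0}^{1/2}\|A_2\|_{C^4}^{1/2}\leq P\eta^{1/2}.
\]
Lemma \ref{young} and Proposition \ref{holder} now bound $\int\cd_{\dot y}A_2\,dt=\sum_k\int(\cd A_2/\cd x_k)\,dx_k$ by $P\eta^{1/2}$.

For the third, let $\Pi_G$ be the $G$-orthogonal projection onto $\ker\Pi$. Since $\dot y-\dot u\in\ker\Pi$, we have $(1-\Pi_G)\dot u=(1-\Pi_G)\dot y$, and $p$ is real on this vector. Hence $\im p(\dot u)=\im p(\Pi_G\dot u)$. The space $\ker\Pi$ has a constant basis $\{v^a\}$, consisting of the indicator vectors of the clusters and of the remaining indices. Write $\Pi_G\dot u=\sum c_{aj}(y)\dot u_jv^a$. By (\ref{comp}) and Lemma \ref{ball}, the $c_{aj}$ and their first derivatives in $x$ are bounded by $P$. Moreover $|v^a|_{y^*}\lesssim1/R$ and $|\cd u_j/\cd x_k|\leq r$. So Proposition \ref{holder} gives
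\[
|p(v^a)\bar c_{aj}|\leq P,\qquad[p(v^a)\bar c_{aj}]\leq P/R,\qquad[u_j]\leq Pr.
\]
By Lemma \ref{young},
\[
\Bigl|\int p(\Pi_G\dot u)\,dt\Bigr|=\Bigl|\sum_{a,j}\int p(v^a)\bar c_{aj}\,d\bar u_j\Bigr|\leq Pr/R=P\eta^2.\qedhere
\]
\end{proof}

\subsection{Completeness}

Given $\Lambda$, define the set of {\em heights} of $y$ by
\[
\HH(y)=\{0\}\cup\{-\Lambda^{-1}\log|y_j-y_k|:1\leq j<k\leq2n\}.
\]
Consider a sequence of regular points $y^\nu$ and numbers $\Lambda_\nu\to\infty$, such that $\HH(y^\nu)$ converges in Hausdorff distance to $\{0=h_0<h_1<\cdots<h_m\}$, with $m\geq1$. Along a subsequence, the height of each pair $j,k$ converges to some $h_{i(j,k)}$. We call the function $i(\cdot,\cdot)$ the {\em type} of the subsequence. There are only finitely many types. The next lemma is proved in the appendix.

\begin{lemma}\label{limit}
For each type there is an injective map $\Psi$ from $\{h\in\R^m:0<h_1<\cdots<h_m\}$ to $\R^m$ with the following property. For every sequence of that type with limiting heights $h$, and every $\beta_i\in(h_{i-1},h_i)$,
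\[
\Lambda_\nu\,I\bigl(f_{y^\nu},e^{-\beta_i\Lambda_\nu}\bigr)\to\Psi_i(h),\qquad i=1,\ldots,m.
\]
\end{lemma}

\begin{thm}\label{main}
Let $n\geq1$, and give the domain and target spheres smooth conformal metrics of positive Gauss curvature. There exists $N$, depending only on $n$ and these metrics, such that for every $\lambda\neq0$, every unit speed RMG curve in $\rat_n$ satisfies (\ref{bound}) throughout its interval of existence.
\end{thm}

\begin{proof}
Time reversal changes the sign of $\lambda$, so we need only consider $t\geq0$. If the theorem fails, there are curves $f^\nu_t$ on $[0,T_\nu]$, with charges $\lambda_\nu$, such that
\[
e^{\Lambda_\nu}:=\|df^\nu_{T_\nu}\|_\infty>\left(2+\|df_0^\nu\|_\infty+T_\nu+|\lambda_\nu|^{-1}\right)^\nu .
\]
By decreasing $T_\nu$, we may assume that $\|df_t^\nu\|_\infty\leq e^{\Lambda_\nu}$ on $[0,T_\nu]$. We mostly suppress $\nu$. Then $\Lambda\to\infty$, while $\|df_0\|_\infty$, $T$, $1/\tau_0$ and every $P$ are at most $e^{o(\Lambda)}$.

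Choose a chart for each $f_t$, and let $\HH_t$ be its set of heights. These sets have at most $1+n(2n-1)$ elements and, by (\ref{grad}), lie in $[-o(1),1+o(1)]$. Moreover $\HH_0\to\{0\}$ and $\max\HH_T\to1$. Denote Hausdorff distance by $d_H$. Proposition \ref{holder} and Lemmas \ref{ball} and \ref{indep} show that
\begin{equation}\label{cont}
d_H(\HH_t,\HH_{t'})=O(1/\Lambda)\qquad\mbox{if }|t-t'|\leq\tau_0.
\end{equation}

Among all subsequential limits of $\HH^\nu_{t_\nu}$, over all choices of $t_\nu\in[0,T_\nu]$, pick one with the greatest number of elements,
\[
\HH_*=\{0=h_0<h_1<\cdots<h_m\}.
\]
The choice $t_\nu=T_\nu$ shows that $m\geq1$. Pass to a subsequence, with times $t_\nu$, which realizes $\HH_*$ and has a type. Put
\[
\delta=\tfrac1{10}\min_i(h_i-h_{i-1}),\qquad\beta_i=\tfrac12(h_{i-1}+h_i),\qquad\eps_i=e^{-\beta_i\Lambda}.
\]
By Lemma \ref{limit}, $\Lambda I(f_{t_\nu},\eps_i)$ converges to some $I_i^*$ for each $i$.

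Fix $\delta'\in(0,\delta)$. Since $d_H(\HH_0,\HH_*)\to h_m>\delta'$, stepping backwards from $t_\nu$ and using (\ref{cont}) produces times $t_\nu'<t_\nu$ such that
\[
d_H(\HH_{t_\nu'},\HH_*)\to\delta',\qquad d_H(\HH_t,\HH_*)\leq\delta'+o(1)\quad\mbox{on }[t_\nu',t_\nu].
\]
For large $\nu$, the chart at each time in $[t_\nu',t_\nu]$ therefore has the gaps
\[
\left(e^{-(h_i-2\delta)\Lambda},\,e^{-(h_{i-1}+2\delta)\Lambda}\right),\qquad i=1,\ldots,m.
\]
For these, $\eps=\eps_i$ and $\eta\leq e^{-3\delta\Lambda}$. As $I$ does not depend on the chart, we may add the estimates of Proposition \ref{conserve} over at most $1+T/\tau_0$ consecutive intervals. This gives
\[
|I(f_{t_\nu},\eps_i)-I(f_{t_\nu'},\eps_i)|\leq e^{o(\Lambda)}e^{-3\delta\Lambda/2}.
\]
Hence $\Lambda I(f_{t_\nu'},\eps_i)\to I_i^*$ as well.

Along a further subsequence, $\HH_{t_\nu'}$ converges to a set $\HH'$ with $d_H(\HH',\HH_*)=\delta'$. This set contains $0$, and contains a point within $\delta'$ of each $h_i$. By maximality of $m$ it contains exactly one such point for each $i$. So $\HH'=\{0=h_0'<h_1'<\cdots<h_m'\}$, with $h_{i-1}'<\beta_i<h_i'$. Lemma \ref{limit} shows that, for some type,
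\[
\Psi(h')=(I_1^*,\ldots,I_m^*).
\]
The right hand side does not depend on $\delta'$. There are finitely many types and each $\Psi$ is injective, so only finitely many sets $\HH'$ can arise. But $d_H(\HH',\HH_*)=\delta'$ was arbitrary in $(0,\delta)$, a contradiction.
\end{proof}

\begin{cor}\label{complete}
For every $n\geq1$, and all metrics as in Theorem \ref{main}, $\rat_n$ is RMG complete.
\end{cor}

\begin{proof}
A nonconstant RMG curve can be rescaled to have unit speed. On any bounded time interval, Theorem \ref{main} confines it to a set $\{\|df\|_\infty\leq A\}$. This set is compact in $\rat_n$ by the Arzel\`a--Ascoli theorem, since uniform limits preserve holomorphicity and degree. So the velocity stays in a compact subset of $T\rat_n$, and the solution can be continued.
\end{proof}

In particular, for round metrics, the extrinsic RMG flow on the invariant surface $\rat_n^{eq}=\{cz^n:c\in\C^\times\}$ is complete for all $n$, as suggested by the numerical evidence reported in \cite{alqspe}.

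Finally, we show that the exact conservation laws do not give compact level sets when $n\geq2$. Take both metrics to be round, so that $SO(3)\times SO(3)$ acts by holomorphic isometries. Each of its generators $X$ satisfies $\iota_X\rho=-\frac12d\dv(JX)$, so the angular momentum
\[
\gamma(X,\dot f)-\tfrac\lambda2\dv(JX)
\]
is conserved. For $n=1$ these are, up to additive constants, the six momenta of \cite{alqspe}.

\begin{prop}
Let $n\geq2$ and prescribe any values of the six angular momenta. For every sufficiently large energy, the corresponding level set in $T\rat_n$ is noncompact.
\end{prop}

\begin{proof}
The generators are $X(f)=\zeta\circ f-df(\xi)$, where $\xi,\zeta$ are Killing fields on the two spheres. The flow of $JX$ composes $f$ on either side with M\"obius flows. It distorts $\gamma$ by a factor $e^{O(|t|)}$, uniformly in $f$, so $\dv(JX)$ is bounded on $\rat_n$.

Let $g(z)=2z^{n-1}$ and $f_k(z)=g(z)+1/(k(z-1))$. The $f_k$ leave every compact subset of $\rat_n$. They converge smoothly to $g$ away from $z=1$, where the energy of one lump concentrates. We claim that the Gram matrices of the six generators at $f_k$ have bounded inverses.

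If not, then along a subsequence there are $(\xi_k,\zeta_k)\to(\xi,\zeta)\neq0$ with $\|X_k(f_k)\|\to0$. It follows that $\zeta\circ g=dg(\xi)$. So $\xi$ preserves $|dg|$, a nonconstant function of $|z|$, and is a multiple of the rotation fixing $0$ and $\infty$. If $\xi\neq0$, then $\xi(1)\neq0$. On a small disc about $1$, the $L^2$ norm of $df_k(\xi_k)$ then has a positive lower limit bounded below independently of the radius, while that of $\zeta_k\circ f_k$ tends to $0$ with the radius. This contradicts $\|X_k(f_k)\|\to0$. So $\xi=0$, whence $\zeta=0$, which proves the claim.

There are therefore tangent vectors at the $f_k$, tangent to the group orbits and of bounded length, with the prescribed momenta. Since $\dim_\R\rat_n=4n+2>6$, we can add vectors orthogonal to the orbits to obtain any fixed, sufficiently large energy.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have shown that a Ricci magnetic field of any nonzero strength prevents finite time collapse of any number of lumps on a positively curved sphere. Some questions remain.

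For round metrics, each RMG curve in $\rat_1$ stays in a compact set for all time \cite{alqspe}. We have not decided whether this is so for $n\geq2$: the bound (\ref{bound}) allows slow collapse in infinite time. Nor does our proof, which is by contradiction, give a value for $N$.

Positivity of $\kappa_1$ and $\kappa_2$ was used only in Proposition \ref{ricci}. It would be interesting to know how far it can be relaxed, and whether Corollary \ref{complete} extends to domains of higher genus or to the targets $\CP^k$.

\subsection*{Appendix: proof of Lemma \ref{limit}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We suppress $\nu$, and allow constants to depend on $h$. Let $\CC_i$ be the set of clusters of any gap whose endpoints have fixed heights in $(h_{i-1},h_i)$. For large $\nu$ this is determined by the type: distinct indices $j,k$ lie in a common member of $\CC_i$ exactly when $i(j,k)\geq i$. Any two members of $\CC=\bigcup_i\CC_i$ are nested or disjoint.

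It suffices to identify the limit along subsequences on which each $\mu_C$ converges, say to $\mu_C^\infty>0$. Define
\[
l_C=\sum_{i:\,C\in\CC_i}(h_i-h_{i-1}),\qquad M^\mu(v)=\sum_{C\in\CC}l_C\,\mu_C^\infty|\res_Cv|^2.
\]
The leading part of $G$ comes from the necks around the clusters, as it does for abelian differentials on degenerating Riemann surfaces \cite{fay}. For small fixed $\theta>0$ and large $\nu$, the annuli
\[
e^{-(h_i-2\theta)\Lambda}<|z-b_C|<e^{-(h_{i-1}+2\theta)\Lambda},\qquad C\in\CC_i,\quad1\leq i\leq m,
\]
are disjoint. Apply (\ref{neck}) to the gap $(e^{-(h_i-\theta)\Lambda},e^{-(h_{i-1}+\theta)\Lambda})$. It shows that such an annulus contributes
\[
2\pi\Lambda(h_i-h_{i-1}-4\theta)\mu_C|\res_Cv|^2+O(\Lambda e^{-\theta\Lambda}|v|^2)
\]
to $G(v,v)$.

If $|z-y_j|>d_j$ and $-\Lambda^{-1}\log|z-y_j|\in(h_{i-1}+3\theta,h_i-3\theta)$, then $j$ belongs to some $C\in\CC_i$, and $z$ lies in the corresponding annulus. By (\ref{weight}), the integral of $|e_j|^2\mu$ outside the annuli is therefore $O(1+\theta\Lambda)$. The contribution of that region to $G(v,v)$ is nonnegative, and $|v|^2\lesssim G(v,v)$. So, for large $\nu$,
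\begin{equation}\label{sandwich}
(1-O(\theta))M^\mu(v)\leq\frac{G(v,v)}{2\pi\Lambda}\leq M^\mu(v)+O(\theta)|v|^2.
\end{equation}

Now $\tr(G^{-1}L)=\sum_C\mu_C\sup_v|\res_Cv|^2/G(v,v)$. Apply (\ref{Iform}) to a gap centred at height $\beta_i$. Use the left inequality in (\ref{sandwich}) for all $v$ and the right one for each fixed $v$, and let $\theta\to0$. We obtain
\begin{equation}\label{lim}
\Lambda I(f_y,e^{-\beta_i\Lambda})\to\sum_{C\in\CC_i}\ \sup_{M^\mu(v)>0}\frac{\mu_C^\infty|\res_Cv|^2}{M^\mu(v)}.
\end{equation}

This limit does not depend on the $\mu_C^\infty$. To see this, call $C\in\CC$ {\em full} if it is the union of its maximal proper subclusters $C'\in\CC$. Every other cluster contains an index lying in none of its proper subclusters. Hence the vectors $(\res_Cv)_{C\in\CC}$ fill out exactly the subspace ${\cal K}\subset\C^\CC$ defined by the relations $x_C=\sum_{C'}x_{C'}$, one for each full $C$.

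Let $C$ be full. By neutrality, the ratio of the arguments of $W$ in $\mu_{C'}$ and $\mu_C$ is
\[
\prod_{j\notin C}\left(\frac{b_{C'}-y_j}{b_C-y_j}\right)^{\sigma_j}\prod_{C''\neq C'}\ \prod_{j\in C''}\left(\frac{b_{C'}-y_j}{b_{C'}-b_{C''}}\right)^{\sigma_j},
\]
where $C''$ runs over the other maximal proper subclusters of $C$. Every factor tends to $1$, and $b_{C'}-b_C\to0$, so $\mu_{C'}^\infty=\mu_C^\infty$. The rescaling $x_C\mapsto(\mu_C^\infty)^{1/2}x_C$ thus preserves ${\cal K}$, and we may replace every $\mu_C^\infty$ in (\ref{lim}) by $1$.

Accordingly, put
\[
L_i(v)=\sum_{C\in\CC_i}|\res_Cv|^2,\qquad M_h=\sum_i(h_i-h_{i-1})L_i.
\]
Regard these as hermitian forms on the quotient of $\C^{2n+1}$ by the common kernel of the $L_i$, where $M_h$ is positive definite. The limit (\ref{lim}) equals
\[
\Psi_i(h)=\tr(M_h^{-1}L_i),
\]
and this function of $h$ depends only on the type.

Suppose that $\Psi(h)=\Psi(h')$. Since $M_h-M_{h'}$ is a linear combination of the $L_i$,
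\[
0=\tr\bigl((M_h^{-1}-M_{h'}^{-1})(M_h-M_{h'})\bigr)=\sum_a(2-a-a^{-1}),
\]
where $a>0$ runs over the eigenvalues of $M_{h'}$ relative to $M_h$. Every $a$ must equal $1$, so $M_h=M_{h'}$. For distinct $j,k\geq1$, the $(j,k)$ entry of $M_h$, as a form on $\C^{2n+1}$, is $\sigma_j\sigma_kh_{i(j,k)}$. Each of $1,\ldots,m$ occurs as some $i(j,k)$, so $h=h'$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{alq} L.S. Alqahtani, {\em Geometric flows on soliton moduli spaces}, PhD thesis, University of Leeds (2013).

\bibitem{alqspe} L.S. Alqahtani and J.M. Speight, Ricci magnetic geodesic motion of vortices and lumps, {\em J. Geom. Phys.} {\bf 98} (2015) 556--574, arXiv:1410.4698.

\bibitem{ber1} B. Berndtsson, Curvature of vector bundles associated to holomorphic fibrations, {\em Ann. of Math.} {\bf 169} (2009) 531--560.

\bibitem{ber2} B. Berndtsson, Strict and non strict positivity of direct image bundles, {\em Math. Z.} {\bf 269} (2011) 1201--1218.

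\bibitem{coltru} Y. Colin de Verdi\`ere and F. Truc, Confining quantum particles with a purely magnetic field, arXiv:0903.0803.

\bibitem{colton} B. Collie and D. Tong, Dynamics of Chern--Simons vortices, {\em Phys. Rev. D} {\bf 78} (2008) 065013.

\bibitem{fay} J.D. Fay, {\em Theta Functions on Riemann Surfaces}, Lecture Notes in Mathematics 352, Springer (1973).

\bibitem{kruspe} S. Krusch and J.M. Speight, Exact moduli space metrics for hyperbolic vortex polygons, {\em J. Math. Phys.} {\bf 51} (2010) 022304.

\bibitem{mar} G. Martins, The Hamiltonian dynamics of planar magnetic confinement, arXiv:1512.05308.

\bibitem{nrv} T. Nguyen Duc, N. Raymond and S. V\~u Ng\d{o}c, Boundary effects on the magnetic Hamiltonian dynamics in two dimensions, arXiv:1806.05395.

\bibitem{sadspe} L.A. Sadun and J.M. Speight, Geodesic incompleteness in the $\CP^1$ model on a compact Riemann surface, {\em Lett. Math. Phys.} {\bf 43} (1998) 329--334.

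\bibitem{spe} J.M. Speight, The $L^2$ geometry of spaces of harmonic maps $S^2\to S^2$ and $\R P^2\to\R P^2$, {\em J. Geom. Phys.} {\bf 47} (2003) 343--368.

\bibitem{you} L.C. Young, An inequality of the H\"older type, connected with Stieltjes integration, {\em Acta Math.} {\bf 67} (1936) 251--282.

\end{thebibliography}
\end{document}
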